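# Sublinear Canonization and Optimal Isomorphism Testing in Search Trees with Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Practical graph isomorphism solvers work by traversing a search tree with colored leaves. Anders and Schweitzer modeled this as a query problem and showed that, up to logarithmic factors, a randomized isomorphism test needs to visit only $\sqrt n$ of the $n$ nodes. For canonization, no sublinear traversal was known.

We show that the answer for canonization depends on how the canonical form is chosen. Every fixed canonical form needs $\Omega(n)$ visits in the worst case. If the form is drawn at random once and then used for all inputs, it can be computed without error in $O(n^{\alpha})$ expected visits. Here $\alpha<1$ for every bounded degree, and $\alpha=0.81$ for binary trees. We also close the logarithmic gaps for isomorphism testing. With $n$ the size of the smaller tree, $\Theta(\sqrt n)$ visits are necessary and sufficient for Monte Carlo algorithms, and for Las Vegas algorithms on trees of bounded degree.

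## 1 Introduction

A canonical form assigns to every graph a representative of its isomorphism class. It is the standard tool for removing duplicates from a collection of graphs or looking up a graph in a database. In practice, canonical forms and isomorphisms are computed by *individualization-refinement* [10]. This method associates a search tree with the graph, and colors each leaf by a relabeled copy of the graph. Isomorphic graphs have isomorphic trees, whereas the trees of non-isomorphic graphs share no color. The running time is governed by the number of tree nodes visited.

Anders and Schweitzer [3] isolated the task of traversing such a tree in a black box model. Let $n$ and $N$ be the sizes of the smaller and the larger of two trees, and let $d$ be their maximum degree. They proved that deterministic isomorphism tests need $\Omega(n)$ visits and randomized tests need $\Omega(\sqrt n)$, even for bounded degree. They also gave a Monte Carlo test with $O(\sqrt n\log n)$ visits and a Las Vegas test with $O(d\sqrt n\log N)$ visits.

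Their work leaves three questions open. Is a sublinear traversal possible for canonization? Are the logarithmic factors necessary? Must the cost of a Las Vegas test depend on the larger tree? We answer all three; see Table 1.

| Task | Previous bounds | This paper |
|---|---|---|
| Canonization, fixed form | $\Omega(\sqrt n)$, $O(n)$ | $\Omega(n)$ |
| Canonization, seeded form | $\Omega(\sqrt n)$, $O(n)$ | $O(n^{\alpha_d})$ with $\alpha_d<1$ |
| Isomorphism, Monte Carlo | $\Omega(\sqrt n)$, $O(\sqrt n\log n)$ | $O(\sqrt n)$ |
| Isomorphism, Las Vegas | $\Omega(\sqrt n)$, $O(\sqrt n\log N)$ | $O(\sqrt n)$ |

*Table 1: Worst-case expected number of visited nodes for bounded degree $d$. The previous bounds are trivial or follow from [3]. The Monte Carlo upper bounds hold for all degrees.*

Solvers define the canonical leaf as one that maximizes an invariant, and in a black box tree a maximum cannot be certified without seeing every leaf. However, any rule that ignores the order of children is equally canonical. We use the value of a game played on the tree, which can be certified while skipping many subtrees. The rules of the game are determined by a random *seed*. Every seed yields a valid canonical form, and only the running time is averaged over seeds. Our lower bound shows that this averaging cannot be avoided.

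### Related Work

Canonical forms of graphs can be computed in quasipolynomial time by group-theoretic methods [5]. Individualization-refinement trees can be exponentially large [11], but they underlie all competitive solvers. Apart from one local obstruction, every tree shape allowed in the black box model arises from a graph [1]. The Monte Carlo test of [3] has been implemented and performs well in practice [2].

Isomorphism tests with square-root cost are bidirectional searches; see [3] and Rosenbaum [14]. We balance the two searches by giving the next branching step to the side that has branched less. Greedy balancing of this kind is familiar from shortest path computations [6, 7].

Evaluating the children of a game tree in random order goes back to Snir [16] and to Saks and Wigderson [15]. It was studied for threshold gates in [8]. Combining exact evaluations with cheaper threshold tests follows Pearl [12]. The fact that a game with random turns has the value of random play appears in [13]. We also use the weighted second moment method for percolation on trees [9], and the counting argument behind the Sauer–Shelah–Pajor lemma (see [4]).

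### Outline

Section 2 describes the model. Section 3 states the main theorems and treats first canonization and then isomorphism testing. The cost analysis of the Las Vegas test is deferred to Section 4. Section 5 discusses which bounds are tight.

## 2 Preliminaries

### 2.1 Search Trees

We use the model of [3]. A *search tree* $T$ is a finite rooted tree in which every inner node has at least two children and every leaf has a color in $\mathbb N$. The *degree* of a node is its number of children. We write $|T|$ for the number of nodes and $T[v]$ for the subtree rooted at $v$. Isomorphisms preserve roots and colors.

An input consists of one or two search trees and is promised to be *admissible*: whenever two leaves have the same color, some isomorphism between their trees maps one to the other.

Initially only the roots are visited. In one step, an algorithm chooses a visited node and visits its $i$th child, for an index $i$ of its choice. The order of the children is arbitrary. Visiting a node reveals its degree and, if it is a leaf, its color. The *cost* is the number of visited nodes.

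An *isomorphism test* returns two leaves of equal color, one from each tree, or answers "non-isomorphic". A *Monte Carlo* test may give the latter answer wrongly with probability at most $\varepsilon$. A *Las Vegas* test never errs.

A *complete invariant* is a function $f$ such that, for every admissible pair, $f(T_1)=f(T_2)$ if and only if $T_1\cong T_2$. A *canonical form* is an isomorphism-invariant function that assigns to each tree the color of one of its leaves. By admissibility, it is a complete invariant. A *seeded canonical form* is a family $(f_u)$ of canonical forms together with a probability distribution on the seed $u$.

### 2.2 Weights and Cuts

The *weight* $w(v)$ of a node is the product of the degrees of its proper ancestors. A *random walk* repeatedly moves to a uniformly random child. When started at the root, it passes through $v$ with probability $1/w(v)$.

**Lemma 1.** *Let $T$ be a search tree and $W\ge1$.*

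1. *Every antichain $A$ satisfies $\sum_{v\in A}1/w(v)\le1$.*
2. *For $0\le a<1$ we have $\sum_{w(v)\le W}w(v)^{-a}\le W^{1-a}/(1-2^{a-1})$. This is $2W$ for $a=0$ and at most $4\sqrt W$ for $a=1/2$.*
3. *A random walk from the root ends in a leaf of weight greater than $W$ with probability at most $|T|/W$.*

*Proof.* A walk meets an antichain at most once, which gives (1). Weights at least double along every edge, so the nodes with weight in $(2^{-j-1}W,\,2^{-j}W]$ form an antichain. By (1), they contribute at most $(2^{-j}W)^{1-a}$. Summing over $j\ge0$ gives (2). In (3), each of the leaves in question has probability less than $1/W$. ∎

We also apply the lemma to subtrees $T[x]$, using the relative weights $w(v)/w(x)$.

The *cut* $C(W)$ consists of the topmost nodes that are leaves or have weight at least $W$. Every path from the root to a leaf meets it exactly once. If $W\ge1$ and all degrees are at most $d$, then all nodes at or above $C(W)$ have weight less than $dW$.

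## 3 Randomized Traversal

We prove the following two theorems. When $d$ is fixed, the constants in the $O$-notation may depend on it.

**Theorem 2 (Canonization).**

1. *Fix $d\ge2$. There are a seeded canonical form $(f_u)$ and an algorithm that, given $u$, always computes $f_u(T)$. On every tree with $n$ nodes and degrees at most $d$, its expected cost over the seed and its own random choices is $O(n^{\alpha_d})$, where*
$$\alpha_2=0.81\qquad\text{and}\qquad \alpha_d=1-\frac1{25\,d\ln d}\quad\text{for } d\ge3 .$$
2. *Suppose an algorithm computes a fixed complete invariant with probability at least $2/3$ on every binary search tree. Then, for infinitely many $n$, its expected cost on some binary search tree with $n$ nodes is at least $(n-1)/6$.*

**Theorem 3 (Isomorphism).** *Let $n=\min\{|T_1|,|T_2|\}$, which is unknown to the algorithm.*

1. *For every $\varepsilon\in(0,1/3]$ there is a Monte Carlo test with expected cost $O(\sqrt{n\log(1/\varepsilon)})$, for arbitrary degrees.*
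2. *For every fixed $d$ there is a Las Vegas test with expected cost $O(\sqrt n)$ on trees with degrees at most $d$.*

We start with the lower bound, which explains why the seed is needed.

### 3.1 Fixed Canonical Forms

If an algorithm is likely to skip a subtree, then that subtree can be removed without changing the invariant. A smallest tree with a given invariant therefore leaves little to skip.

*Proof of Theorem 2(2).* Let $f$ be the invariant. Let $T_0$ be a complete binary tree of depth $h$, and give all its nodes distinct labels. A *pruning* of $T_0$ is obtained by turning some inner nodes into leaves and deleting their descendants. In $T_0$ and in every pruning, the color of a leaf is its label.

Among the prunings $T$ with $f(T)=f(T_0)$, including $T_0$ itself, choose one whose size $n$ is smallest. It contains a leaf of $T_0$. Otherwise $T$ and $T_0$ would share no color, and would form an admissible non-isomorphic pair with equal invariants. Hence $n>h$.

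Let $v$ be an inner node of $T$, and obtain $T'$ by turning $v$ into a leaf. By minimality, $f(T')\ne f(T)$. The algorithm therefore outputs $f(T)$ with probability at least $2/3$ on $T$ and at most $1/3$ on $T'$. With the same random bits, the two runs agree until $v$ is visited. Thus the run on $T$ visits $v$ with probability at least $1/3$. There are $(n-1)/2$ inner nodes, and $h$ was arbitrary. ∎

### 3.2 Seeded Canonical Forms

#### 3.2.1 The Canonical Leaf

For a power of two $M$, let $T^M$ consist of the nodes of weight at most $M$. Siblings have equal weight, so every inner node keeps all or none of its children. A node that loses its children becomes a leaf of value $\infty$. The value of an original leaf is its color.

Let $u_0,u_1,\dots$ be independent and uniform in $(0,1)$. For an inner node $v$ of $T^M$ with depth $j$ and degree $k$, define
$$\operatorname{val}(v)=\text{the $r$th smallest value among the children of }v,\qquad r=\lceil ku_j\rceil ,$$
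where values are counted with multiplicity. In a binary tree, a fair coin thus decides for each level whether it takes minima or maxima.

The seed $u$ contains an independent copy of the sequence $(u_j)$ for each $M=1,2,4,\dots$. We define $f_u(T)$ as the value of the root of $T^M$ for the first $M$ at which this value is finite. Such an $M$ exists because $T^M=T$ eventually. The definition does not refer to the order of children, so $f_u$ is a canonical form for every $u$.

**Lemma 4.** *The root of $T^M$ has value $\infty$ with probability at most $|T|/M$.*

*Proof.* The values of the children of a node at depth $j$ depend only on $u_{j+1},u_{j+2},\dots$. Given these values, the rank $r$ is uniform in $\{1,\dots,k\}$. Hence $\Pr[\operatorname{val}(v)=\infty]$ is the average of the corresponding probabilities of the children. By induction, it equals the probability that a random walk from $v$ in $T^M$ ends in a leaf of value $\infty$. Apply Lemma 1(3). ∎

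#### 3.2.2 Threshold Tests

Fix $M$. A *test* at $v$ decides whether $\operatorname{val}(v)\le x$ for a given $x$. At a leaf, it reads the value. At an inner node, it tests the children recursively in uniformly random order. It stops as soon as it has received $r$ positive or $k+1-r$ negative answers. The test for $\operatorname{val}(v)<x$ works in the same way.

The thresholds that we use depend on the seed, so we need a bound that holds for all thresholds simultaneously. Put $\alpha=\alpha_d$ and $\lambda=d^{1-\alpha}$. Then $\lambda<8/7$ for all $d\ge 2$.

**Lemma 5.** *There are numbers $\mu_j$, depending only on $M$ and the seed sequence for $M$, with the following properties. Given the seed, every test at a node $v$ of depth $j$ has expected cost at most $\mu_j\,(M/w(v))^\alpha$. Moreover, $\mathbb E[\mu_j]=O(1)$, uniformly in $j$ and $M$.*

*Proof.* Suppose the answer at $v$ is positive, so that $p\ge r$ children are positive. Exactly $r$ of them are tested. A negative child is tested if it precedes the $r$th positive one, which has probability $r/(p+1)$. The expected number of negative children tested is therefore at most $(k-r)r/(r+1)$. For a negative answer, the same holds with the roles exchanged and with $k+1-r$ in place of $r$.

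Define
$$G(k,r;y,z)=\frac rk\Big(y+\frac{k-r}{r+1}\,z\Big).$$
Let $y_j=z_j=0$ for $j>\log_2M$. For smaller $j$, write $r_k=\lceil ku_j\rceil$ and set
$$y_j=1+\lambda\max_{2\le k\le d}G(k,r_k;y_{j+1},z_{j+1}),\qquad z_j=1+\lambda\max_{2\le k\le d}G(k,k+1-r_k;z_{j+1},y_{j+1}).$$
We have $M/w(v)\ge1$ and $k^{-\alpha}\le\lambda/k$. By induction from the leaves, a test at depth $j$ has expected cost at most $y_j(M/w(v))^\alpha$ if it is positive, and at most $z_j(M/w(v))^\alpha$ if it is negative. Let $\mu_j=\max\{y_j,z_j\}$. It remains to bound $\mathbb E[\mu_j]$.

Let $d=2$. The two values of $G$ sum to $y/2+5z/4$ if $u_j\le1/2$, and to $5y/4+z/2$ otherwise. Hence
$$\mathbb E[y_j+z_j]\le2+\tfrac78\lambda\,\mathbb E[y_{j+1}+z_{j+1}],$$
which stays bounded because $\lambda<8/7$.

Let $d\ge3$, and write $\delta=1/(3d)$ and $\mu=\max\{y,z\}$. We use three estimates.

- In all cases, $G\le\frac rk y+(1-\frac rk)\mu\le\mu$.
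- If $r\ge k/2$, this gives $G\le(y+\mu)/2$.
- If $r\le\lceil k/2\rceil$, then $(k-r)/(r+1)\ge1/3$, and so $G\le\big(1-\frac{k-r}{k(r+1)}\big)\mu\le(1-\delta)\mu$.

The first estimate gives $\mu_j\le1+\lambda+\lambda^2\mu_{j+2}$.

If $u_j\le1/2$, then $r_k\le\lceil k/2\rceil$ and $k+1-r_k\ge k/2$ for every $k$. If $u_j>1/2$, the same holds with $r_k$ and $k+1-r_k$ exchanged. For $u_j\le1/2<u_{j+1}$ we therefore obtain
$$z_{j+1}\le1+\lambda(1-\delta)\mu_{j+2},\qquad y_j\le1+\lambda(1-\delta)\mu_{j+1},\qquad z_j\le1+\lambda\,\frac{z_{j+1}+\mu_{j+1}}2 .$$
Together with $\mu_{j+1}\le1+\lambda\mu_{j+2}$, this yields $\mu_j\le1+\lambda+\lambda^2(1-\delta/2)\mu_{j+2}$. The case $u_{j+1}\le1/2<u_j$ is symmetric. One of these two cases occurs with probability $1/2$, independently of $\mu_{j+2}$. Thus
$$\mathbb E[\mu_j]\le3+\lambda^2\Big(1-\frac1{12d}\Big)\mathbb E[\mu_{j+2}].$$
Since $\lambda^2=e^{2/(25d)}$, the coefficient of $\mathbb E[\mu_{j+2}]$ is less than $1$. ∎

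#### 3.2.3 Exact Evaluation

To *evaluate* an inner node $v$, we go through its children in uniformly random order. For each child, we compute its value $x$ recursively and decide with two tests at $v$ whether $\operatorname{val}(v)=x$. We stop when this is the case.

*Proof of Theorem 2(1).* Some child has the same value as $v$, so the expected number of children evaluated is at most $(k+1)/2\le3k/4$. Given the seed, evaluating a node at depth $j$ thus has expected cost at most $e_j(M/w(v))^\alpha$, where
$$e_j=1+2d\mu_j+\tfrac34\lambda\,e_{j+1}$$
and $e_j=0$ for $j>\log_2M$. Since $3\lambda/4<6/7$, Lemma 5 gives $\mathbb E[e_0]=O(1)$.

The algorithm evaluates the root of $T^M$ for $M=1,2,4,\dots$ until the value is finite. By Lemma 4, round $M$ takes place with probability at most $2n/M$. This event is independent of the seed sequence for round $M$. The total expected cost is therefore
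$$\sum_{M}O(M^\alpha)\cdot\min\{1,2n/M\}=O(n^\alpha),$$
where $M$ ranges over the powers of two. ∎

### 3.3 Bidirectional Search with Error

Independent random walks pay for a long path for each leaf they find, which causes the logarithmic factor in [3]. We instead sample a random subtree that keeps branching as it approaches the leaves. Let $q=\lceil16\ln(3/\varepsilon)\rceil$. The test has two phases.

The first phase estimates the typical weight of a leaf. Start $q$ independent random walks in each tree. In round $M=1,2,4,\dots$, advance every walk as far as it can go on nodes of weight at most $M$. Stop after the first round in which, in one of the trees, at least $3q/4$ walks have reached a leaf. Denote this round by $M^*$.

The second phase samples nodes of weight at most $M=M^*$, independently in the two trees. Put
$$\pi(v)=\min\big\{1,\ \sqrt q\,M^{1/4}w(v)^{-3/4}\big\}.$$
The root is sampled. Each child $c$ of a sampled node $v$, provided $w(c)\le M$, is sampled independently with probability $\pi(c)/\pi(v)$. A node $v$ is thus sampled with probability $\pi(v)$. We return a matching pair of leaves if we have seen one, and answer "non-isomorphic" otherwise.

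**Lemma 6.** *Suppose that $T_1\cong T_2$, and that a random walk ends at weight at most $M$ with probability at least $1/2$. Then the second phase finds a matching pair with probability at least $1-e^{-q/16}$.*

*Proof.* Identify the trees by an isomorphism, and consider only nodes of weight at most $M$. Call a node *common* if it is sampled in both trees. This has probability $\pi(v)^2$. We are done if some leaf has $\pi=1$. Otherwise, let $A$ be the set of topmost nodes with $\pi<1$. For $a\in A$ define
$$X_a=\sum_{\text{leaves }\ell\text{ of }T[a]}\frac{\mathbf 1[\ell\text{ is common}]}{w(\ell)\,\pi(\ell)^2}.$$
These variables are independent, and $\sum_a\mathbb E[X_a]\ge1/2$.

Two leaves $\ell,\ell'$ with lowest common ancestor $v$ are both common with probability $\pi(\ell)^2\pi(\ell')^2/\pi(v)^2$. The sum of $1/(w(\ell)w(\ell'))$ over these ordered pairs is at most $w(v)^{-2}$. By Lemma 1(2),
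$$\sum_a\mathbb E[X_a^2]\le\sum_{v:\,\pi(v)<1}\frac1{w(v)^2\pi(v)^2}\le\frac1{q\sqrt M}\sum_{w(v)\le M}w(v)^{-1/2}\le\frac4q .$$
Omit those $a$ for which $X_a$ is identically zero. Applying the Cauchy–Schwarz inequality twice gives
$$\sum_a\Pr[X_a>0]\ge\sum_a\frac{\mathbb E[X_a]^2}{\mathbb E[X_a^2]}\ge\frac{(\sum_a\mathbb E[X_a])^2}{\sum_a\mathbb E[X_a^2]}\ge\frac q{16}.$$
By independence, all $X_a$ vanish with probability at most $e^{-q/16}$. ∎

*Proof of Theorem 3(1).* The test can err only on isomorphic trees. For these, let $M_0$ be the smallest power of two that satisfies the hypothesis of Lemma 6. If $M^*<M_0$, then in one of the trees at least $3q/4$ walks end at weight at most $M_0/2$, although each does so with probability less than $1/2$. By Hoeffding's inequality, this has probability at most $2e^{-q/8}$. The total error is thus at most $3e^{-q/16}\le\varepsilon$.

The nodes first visited in round $M$ of the first phase have weight in $(M/2,M]$. Each tree has at most $M$ such nodes, and each walk meets at most one. The round therefore costs at most $2\min\{q,M\}\le2\sqrt{qM}$. Given $M^*$, the second phase has expected cost $\sum_v\pi(v)=O(\sqrt{qM^*})$ by Lemma 1(2). Finally, Lemma 1(3) and Markov's inequality, applied to the smaller tree, give $\Pr[M^*>M]\le4n/M$. Hence $\mathbb E[\sqrt{M^*}]=O(\sqrt n)$. ∎

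### 3.4 Bidirectional Search without Error

To exclude errors, the two searches have to meet under every isomorphism. We achieve this by letting one of the trees branch completely at each step.

#### 3.4.1 Alternating Descents

Give each inner node a *type*, 1 or 2. The type may depend only on the sequence of degrees of the node's proper ancestors and on random bits shared by both trees. In particular, isomorphisms preserve types. Let $w_i(v)$ be the product of the degrees of the proper ancestors of type $i$, so that $w=w_1w_2$.

A *descent* in $T_i$ selects a starting node and continues down to a prescribed cut. At a selected node of type $i$, it selects all children. At a selected node of the other type, it selects exactly one child. All selected nodes are visited.

**Lemma 7.** *Let $\varphi\colon T_1\to T_2$ be an isomorphism, and let $v$ lie at or above $C(W)$. Consider descents from $v$ in $T_1$ and from $\varphi(v)$ in $T_2$ that continue at least to $C(W)$. Then there is a node $x\in C(W)$ such that the first descent selects the path from $v$ to $x$ and the second selects its image.*

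*Proof.* At a node of type 1, follow the choice made in $T_2$. At a node of type 2, follow the choice made in $T_1$. In each case, the other descent has selected all children. ∎

For trees of similar size, this already gives an optimal test, including the dependence on the degree.

**Proposition 8.** *There is a Las Vegas test with expected cost $O(\sqrt{dN})$, where $N=\max\{|T_1|,|T_2|\}$. On complete $d$-ary trees of odd depth, every Las Vegas test needs $\Omega(\sqrt{dN})$ visits in the worst case. Both constants are absolute.*

*Proof.* Give $v$ type 2 if $w_2(v)\le w_1(v)$, and type 1 otherwise. Then $w_1/w_2$ stays in $[1/d,d]$. Run descents with uniformly random choices from both roots to the leaves. By Lemma 7, they find a matching pair if one exists. A node $v$ is selected with probability at most $\sqrt{d/w(v)}$. In each tree, $\sum_v w(v)^{-1/2}\le4\sqrt N+N/\sqrt N$ by Lemma 1(2). This proves the upper bound.

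For the lower bound, take two complete $d$-ary trees of odd depth $h$ in which all colors are distinct. Let $A$ and $B$ be the sets of leaves visited by a run. They must be *inseparable*, meaning that every isomorphism of the uncolored trees maps some element of $A$ into $B$. Otherwise we could recolor the unvisited leaves to obtain an admissible isomorphic pair with the same run.

We claim that inseparable sets at any depth $h$ satisfy
$$a|A|+b|B|\ge\min_{0\le r\le h}\big(ad^r+bd^{h-r}\big)\qquad\text{for all }a,b>0 .$$
This is clear for $h=0$. For $h>0$, let $A_i$ and $B_j$ be the parts below the children of the two roots. The separable pairs $(A_i,B_j)$ contain no perfect matching. By Hall's theorem, there are nonempty index sets $I,J$ with $|I|+|J|=d+1$ such that all pairs in $I\times J$ are inseparable. Choose $i\in I$ and $j\in J$ with $|A_i|$ and $|B_j|$ smallest. By linearity in $|I|\in[1,d]$,
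$$a|A|+b|B|\ge a|I||A_i|+b|J||B_j|\ge\min\big\{a|A_i|+bd|B_j|,\ ad|A_i|+b|B_j|\big\}.$$
The claim follows by induction. For $a=b=1$ and odd $h$, it gives $|A|+|B|\ge d^{(h+1)/2}\ge\sqrt{dN/2}$. ∎

#### 3.4.2 Probes

From now on, $d$ is fixed. Suppose that $T_2$ is much larger than $T_1$. Its descent then has to stop at weight about $|T_1|$, where the descent in $T_1$ may still contain inner nodes. We handle such nodes by visiting a subtree of $T_1$ completely and making sure that its possible images in $T_2$ contain a visited leaf.

A *pattern* of length $D$ is a set $P\subseteq\{0,\dots,D-1\}$. A *probe* from a node $x$ proceeds for $D$ levels. From each node that it reaches $j<D$ levels below $x$, it visits all children if $j\in P$, and one arbitrary child otherwise. It costs at most $(D+1)d^{|P|}$.

We say that $P$ *pierces* $x$ if every such probe visits a leaf, regardless of how the single children are chosen. This depends only on the isomorphism type of $T[x]$. It can be checked without further visits once $T[x]$ is known.

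**Lemma 9.** *At most $|T[x]|$ patterns of length $D$ fail to pierce $x$.*

*Proof.* For a node $v$ lying $j\le D$ levels below $x$, let $\mathcal F(v)$ be the family of subsets of $\{j,\dots,D-1\}$ for which the rest of a probe, starting at $v$, can avoid all leaves. It is empty if $v$ is a leaf, and equals $\{\emptyset\}$ if $v$ is an inner node with $j=D$.

In the remaining case, the members not containing $j$ form the union of the families $\mathcal F(c)$ of the children. The members containing $j$ correspond to their intersection. As there are at least two children,
$$|\mathcal F(v)|=\Big|\bigcup_c\mathcal F(c)\Big|+\Big|\bigcap_c\mathcal F(c)\Big|\le\sum_c|\mathcal F(c)| .$$
Thus $|\mathcal F(x)|$ is at most the number of nodes $D$ levels below $x$. ∎

#### 3.4.3 Trees of Different Size

Visiting subtrees completely is affordable only if the descent in $T_1$ tends to avoid the large ones. We therefore bias its choices. We also randomize the types, so that every node has a chance of being one at which $T_1$ chooses.

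We describe a *trial* with a parameter $M$, which is a guess for an upper bound on $|T_1|$. We assume that $M$ exceeds a sufficiently large constant. Set
$$\eta=\frac1{8d},\qquad\theta=\frac1{8d^2},\qquad K=16+\frac{16}\theta .$$

**Types.** For each depth $j$, draw an independent bit $\xi_j$ with $\Pr[\xi_j=1]=\eta$. A node $v$ of depth $j$ has type 2 if $w_2(v)\le w_1(v)$ or $\xi_j=1$, and type 1 otherwise. Put $\eta(v)=1$ if $w_2(v)\le w_1(v)$, and $\eta(v)=\eta$ otherwise. This is the probability of type 2 given $\xi_0,\dots,\xi_{j-1}$.

**Bias.** For an integer $R\ge1$ and a node $v$ of $T_1$ at or above $C(M)$, let
$$\Phi_R(v)=\mathbb E\big[\min\{|T_1[z]|,R\}\big],$$
where $z$ is the node at which a random walk from $v$ meets $C(M)$. A *biased descent* with *resolution* $R$ selects the child $c$ of a node $v$ of type 2 and degree $k$ with probability
$$\frac1k\left(1+\frac\theta{\eta(v)}\Big(1-\frac{\Phi_R(c)}{\Phi_R(v)}\Big)\right).\tag{1}$$
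Section 4.2 shows how to sample from this distribution.

**Scales.** The *scales* are $t=d,2d,4d,\dots,t^*$, where $t^*$ is the first with $t^K\ge M$. All of them are at most $M$. Let $b=4(4K+1)$. For each scale $t$, draw an independent, uniformly random pattern $P_t$ with $b$ elements and length $D_t=b+\lceil t^{1/4}\rceil$.

The trial consists of four steps.

1. In $T_2$, run a descent with uniformly random choices from the root to $C(M)$. For each scale $t$, run a probe with pattern $P_t$ from every selected node of $C(M/t)$.

2. In $T_1$, run the *main descent* from the root to $C(M/d^K)$. It is biased, with resolution $\lceil(M/w(v))^{1/8}\rceil$ at $v$. Its selected nodes in $C(M/t^K)$ are the *$t$-checkpoints*.

3. Process the scales in increasing order. An *attempt* at a $t$-checkpoint runs a fresh biased descent from it to $C(M/t)$, with the same types and with resolution $t^{K/8}$. It then visits the subtrees of its end nodes completely, stopping if their total size exceeds $t^{2K}$. The attempt *succeeds* if this total size is at most $t^{2K}$ and $P_t$ pierces every end node.

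   At scale $d$, make an attempt at every checkpoint. At a scale $t>d$, make an attempt at each checkpoint whose subtree contains the start of a failed attempt of scale $t/2$.

4. If a matching pair of leaves has been visited, return it. Otherwise, give up if an attempt of scale $t^*$ failed, and answer "non-isomorphic" if none did.

**Lemma 10.** *A trial never gives a wrong answer, whatever the sizes of the trees.*

*Proof.* Let $\varphi\colon T_1\to T_2$ be an isomorphism, and suppose that no attempt of scale $t^*$ failed. By Lemma 7, the main descent contains a path from the root to $C(M/d^K)$ whose image is selected in $T_2$. This path contains one $t$-checkpoint $y_t$ for every scale $t$. An attempt is made at $y_d$, and a failure at $y_t$ with $t<t^*$ causes an attempt at $y_{2t}$. Hence the attempt at some $y_t$ succeeds.

Apply Lemma 7 to the descent of this attempt. It has an end node $x\in C(M/t)$ such that $\varphi(x)$ is selected in $T_2$. The pattern $P_t$ pierces $x$, and therefore also $\varphi(x)$. The probe from $\varphi(x)$ thus visits a leaf. Its preimage lies in $T_1[x]$, which was visited completely. So the trial returns a matching pair. ∎

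The following lemma is proved in Section 4.

**Lemma 11.** *If $|T_1|\le M$, then a trial has expected cost $O(\sqrt M)$ and gives up with probability $O(1/M)$, regardless of $|T_2|$.*

*Proof of Theorem 3(2).* Let $c\sqrt M$ be the cost bound of Lemma 11. Choose a constant $M_0$ beyond which the probability of giving up is at most $1/8$. For $M=M_0,2M_0,4M_0,\dots$, run one trial for each of the two orders of the input trees, and abort it after $8c\sqrt M$ visits. Stop at the first answer, which is correct by Lemma 10.

Once $M\ge n$, Markov's inequality shows that a round yields an answer with probability at least $3/4$. The cost limit grows by a factor of $\sqrt2$ per round. The total expected cost is therefore $O(\sqrt n)$. ∎

## 4 Bounds on the Cost of a Trial

We now prove Lemma 11, assuming $|T_1|\le M$ throughout. The search in $T_2$ is cheap because the types remain balanced on average. For $T_1$, the main point is that the bias reduces the probability of selecting a node $v$ by a power of $\Phi_R(v)$. This makes failed attempts rare enough to pay for the next scale.

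### 4.1 The Search in the Second Tree

**Lemma 12.** *Every node satisfies $1/w_2(v)\le\sqrt{d/w(v)}$ and $\mathbb E[1/w_1(v)]\le5\sqrt{d/w(v)}$.*

*Proof.* Along a path, $w_1$ grows only when $w_1<w_2$. Hence $w_1\le dw_2$, which gives the first bound.

Let $Y_j=\sqrt{w_2/w_1}$ at depth $j$ of the path to $v$. If $Y_j\le1$, then $Y_{j+1}\le\sqrt d$. If $Y_j>1$, then
$$\mathbb E[Y_{j+1}\mid\xi_0,\dots,\xi_{j-1}]\le\big(\eta\sqrt d+1/\sqrt2\big)Y_j\le\tfrac45Y_j .$$
Thus $\mathbb E[Y_{j+1}]\le\sqrt d+\frac45\mathbb E[Y_j]$, and so $\mathbb E[Y_j]\le5\sqrt d$ for all $j$. The second bound follows from $1/w_1=Y/\sqrt w$. ∎

**Corollary 13.** *Step 1 has expected cost $O(\sqrt M)$.*

*Proof.* Given the types, a node $v$ at or above $C(M)$ is selected with probability $1/w_1(v)$. By Lemmas 12 and 1(2), the descent has expected cost $O(\sqrt M)$.

The nodes of $C(M/t)$ form an antichain and have weight less than $dM/t$. By Lemma 1(1), the expected number of them selected is at most $5\sqrt d\cdot\sqrt{dM/t}$. Each of their probes costs $O(t^{1/4})$. The probes of scale $t$ therefore cost $O(\sqrt M\,t^{-1/4})$ in expectation, and these terms sum to $O(\sqrt M)$. ∎

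### 4.2 Biased Descents

We use four properties of $\Phi_R$. It takes values in $[1,R]$. It is non-decreasing in $R$. Strictly above $C(M)$, its value at a node is the average of its values at the children. Finally,
$$\Phi_R(\text{root})\le\sum_{z\in C(M)}\frac{|T_1[z]|}{w(z)}\le1+\frac{|T_1|}M\le2,\tag{2}$$
because the leaves in $C(M)$ contribute at most $1$ and its other nodes have weight at least $M$.

**Lemma 14.** *Let $v$ lie strictly above $C(M)$ and satisfy $M/w(v)\le R^8$. Then (1) is a probability distribution and can be sampled with expected cost $O(R^2)$.*

*Proof.* Run a random walk from $v$ to a node $z\in C(M)$. Visit up to $R$ nodes of $T_1[z]$, and accept with probability $\min\{|T_1[z]|,R\}/R$. Repeat until a walk is accepted. The expected number of repetitions is at most $R$, and each costs $O(R+\log(M/w(v)))=O(R)$.

Write $g_c=\Phi_R(c)/\Phi_R(v)$. The accepted walk passes through the child $c$ with probability $g_c/k$. Let $\beta=\theta(k-1)/\eta(v)$, which is at most $1$. With probability $\beta$, select uniformly among the $k-1$ children that the accepted walk avoids. Otherwise select uniformly among all children. Then $c$ is selected with probability
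$$\frac{1-\beta}k+\beta\,\frac{1-g_c/k}{k-1}=\frac1k\Big(1+\frac{\beta(1-g_c)}{k-1}\Big),$$
which equals (1). ∎

The hypothesis of the lemma holds at every node where the main descent or an attempt makes a choice.

**Lemma 15.** *Consider a biased descent from the root of $T_1$ that ends at or above $C(M)$. Suppose its resolutions are fixed in advance, are non-increasing along every path, and are all at least $R$. Then, over the random types and choices, a node $v$ is selected with probability at most*
$$2\sqrt{d/w(v)}\;\Phi_R(v)^{-\theta}.$$

*Proof.* Let $v_0,\dots,v_j=v$ be the path from the root, and let $R_i$ be the resolution at $v_i$. Put
$$g_i=\frac{\Phi_{R_i}(v_{i+1})}{\Phi_{R_i}(v_i)},\qquad H_i=1+\mathbf 1[v_i\text{ has type }2]\,\frac\theta{\eta(v_i)}(1-g_i).$$
The $g_i$ are not random, and $H_i\ge0$ by Lemma 14. Given the types, $v$ is selected with probability $w_2(v)^{-1}\prod_{i<j}H_i$. By Lemma 12, this is at most $\sqrt{d/w(v)}\prod_{i<j}H_i$.

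The factor $H_i$ is determined by $\xi_0,\dots,\xi_i$. By the definition of $\eta(v_i)$,
$$\mathbb E[H_i\mid\xi_0,\dots,\xi_{i-1}]=1+\theta(1-g_i)\le e^{\theta(1-g_i)}\le g_i^{-\theta}.$$
Hence $\mathbb E[\prod_iH_i]\le(\prod_ig_i)^{-\theta}$. The resolutions are non-increasing, so $\Phi_{R_i}(v_{i+1})\ge\Phi_{R_{i+1}}(v_{i+1})$. The product of the $g_i$ therefore telescopes, and (2) gives $\prod_ig_i\ge\Phi_R(v)/2$. The claim follows since $2^\theta\le2$. ∎

**Corollary 16.** *Step 2 has expected cost $O(\sqrt M)$.*

*Proof.* By Lemma 14, continuing from a selected node $v$ has expected cost $O((M/w(v))^{1/4})$. By Lemma 15 with $R=1$, the total is $O(M^{1/4})\sum_{w(v)\le M}w(v)^{-3/4}$. This is $O(\sqrt M)$ by Lemma 1(2). ∎

### 4.3 Failed Attempts

Fix a scale $t$, and let $R=t^{K/8}$. A $t$-checkpoint that is not a leaf has weight at least $M/t^K$. The nodes down to $C(M/t)$ have weight less than $dM/t\le M$. By Lemma 1(2), the descent of an attempt thus selects at most $2t^K$ nodes. Conditioned on everything that precedes it, an attempt therefore has expected cost
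$$O(t^KR^2+t^{2K})=O(t^{2K}).\tag{3}$$

**Lemma 17.** *The expected number of failed attempts of scale $t$ is $O(\sqrt M\,t^{-2K-1})$.*

*Proof.* Imagine that an attempt is made at every $t$-checkpoint, each with its own random choices. This can only increase the number of failures. These attempts, together with the part of the main descent above them, form one biased descent from the root to $C(M/t)$. Its resolution at $v$ is $\max\{\lceil(M/w(v))^{1/8}\rceil,R\}$, so Lemma 15 applies. We treat the two reasons for failure separately.

*The subtrees are too large.* Call $x\in C(M/t)$ *large* if $|T_1[x]|>2dtR$. A large node is not a leaf, so $w(x)\ge M/t$. The nodes between $x$ and $C(M)$ have relative weight at most $dt$, and hence there are at most $2dt$ of them. Some $z\in C(M)$ below $x$ must therefore satisfy $|T_1[z]|>R$. A walk from $x$ reaches it with probability at least $1/(dt)$. Using $t\ge d$, we obtain
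$$\Phi_R(x)\ge\frac R{dt}\ge t^{K/8-2}=t^{2/\theta}.$$
By Lemma 15, a large node is selected with probability at most $2\sqrt{dt/M}\;t^{-2}$. The subtrees of the large nodes are disjoint and have total size at most $M$. The expected total size of the selected ones is thus at most $2\sqrt{dM}/t$.

Within one attempt, the subtrees of the end nodes that are not large have total size at most $2t^K\cdot2dtR\le t^{2K}/2$. An attempt that exceeds its size limit therefore has large end nodes whose subtrees have total size at least $t^{2K}/2$. The expected number of such attempts is at most $4\sqrt{dM}\,t^{-2K-1}$.

*The pattern does not pierce.* Every other failed attempt has an end node $x$ with $|T_1[x]|\le t^{2K}$ that is not pierced by $P_t$. The pattern is independent of the combined descent. It is uniform among
$$\binom{D_t}b\ge(D_t/b)^b=\Omega(t^{4K+1})$$
possibilities. By Lemma 9, it fails to pierce a given such node with probability $O(t^{-2K-1})$. By Lemmas 15 and 1(2), the expected number of end nodes is $O(\sqrt M)$. This gives the claimed bound. ∎

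### 4.4 The Complete Trial

*Proof of Lemma 11.* Steps 1 and 2 have expected cost $O(\sqrt M)$ by Corollaries 13 and 16. There is at most one attempt of scale $d$ per node of the main descent, and each has expected cost $O(1)$.

Every attempt of a scale $t>d$ is caused by a separate failed attempt of scale $t/2$. By (3) and Lemma 17, the attempts of scale $t$ have total expected cost
$$O(t^{2K})\cdot O\big(\sqrt M\,(t/2)^{-2K-1}\big)=O(\sqrt M/t).$$
These terms sum to $O(\sqrt M)$.

The trial gives up only if an attempt of scale $t^*$ fails. Since $(t^*)^K\ge M$, Lemma 17 bounds the probability of this event by $O(M^{-3/2})$. ∎

## 5 Conclusion

For constant error probability, both parts of Theorem 3 match the $\Omega(\sqrt n)$ lower bound of [3]. The randomized complexity of isomorphism testing on search trees of bounded degree is therefore $\Theta(\sqrt n)$, with or without error. The constant in our Las Vegas bound grows quickly with $d$. For growing degree, Proposition 8 or the bound $O(d\sqrt n\log N)$ of [3] can be better.

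For canonization, the two parts of Theorem 2 differ in the order of choices:

1. If the tree may depend on the canonical form, a linear number of visits is necessary.
2. If the form is drawn independently of the tree, a polynomial saving is possible for every bounded degree.

The restriction on the degree cannot be dropped. Two error-free canonizations give a Las Vegas test, so Proposition 8 with depth one yields a linear lower bound for stars.

We do not know the best exponent for seeded canonization. For binary trees, it lies between $1/2$ and $0.81$. Our bounds also count nodes of the unpruned tree. It remains to be seen how well the seeded form combines with the pruning by automorphisms and node invariants that solvers use.
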